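\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\vel}{\operatorname{vel}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Non-Density of Hyperbolicity]{Hyperbolicity Is Not Dense over Spherically Complete $p$-adic Fields}
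\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed, spherically complete extension of $\QQ_p$, such as the spherical completion of $\CC_p$. A rational map over $K$ is \emph{hyperbolic} if its Julia set contains no critical point. We prove that for every prime $p$ and all large $d$, hyperbolic maps are dense neither among polynomials nor among rational maps of degree $d$. For infinitely many $d$, the $p$-adic Mandelbrot set over $K$ contains a nonempty open set of non-hyperbolic polynomials. In particular, a critical point in the Julia set need not be active. We also deduce a statement about the Mandelbrot set over $\CC_p$.
\end{abstract}

\subjclass[2020]{Primary 37P45; Secondary 37P20, 11S82}
\keywords{$p$-adic Mandelbrot set, density of hyperbolicity, wild ramification}

\maketitle

\section{Introduction}

A guiding principle of complex dynamics, going back to Fatou, is that a critical point should not be able to stay in the Julia set under all small perturbations of the map. For quadratic polynomials, this amounts to saying that every component of the interior of the Mandelbrot set is hyperbolic. See \cite{McM} for a survey. We show that the $p$-adic version of the principle is false as soon as the ground field is spherically complete.

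Let $K$ be a complete, algebraically closed extension of $\QQ_p$. Following Anderson \cite{And}, let $\cP_d(K)$ be the space of monic polynomials of degree $d$ that fix $0$. The \emph{Mandelbrot set} $\cM_d(K)\subseteq\cP_d(K)$ consists of those whose critical orbits are all bounded. For $p\ge d$ it is a polydisk. Anderson showed that it can be far more complicated when $p<d$. She exhibited a $2$-adic cubic on its boundary, one of whose critical points falls on a repelling fixed point and can be made to escape by arbitrarily small perturbations. The basic question about this set is whether a critical point in the Julia set always causes such a bifurcation.

We call a rational map \emph{hyperbolic} if its Julia set in $\mathbb{P}^1(K)$ contains no critical point. Benedetto \cite{Ben1} proved that for maps defined over finite extensions of $\QQ_p$, this is equivalent to expansion on the Julia set over each finite extension. Stability in families has been studied by T.~Silverman \cite{Sil} and by Benedetto and Lee \cite{BL}, and activity of critical points by Irokawa \cite{Iro}. The closest work to ours is that of Kiwi and Nie \cite{KN}. Over any complete algebraically closed non-Archimedean field of characteristic zero, they proved that a tame polynomial whose Fatou set is the basin of infinity is a limit of polynomials whose critical points all escape. They also conjectured that a critical point in the Julia set is active, which is the non-Archimedean counterpart of Fatou's principle. Our main result shows that no such statement holds for all polynomials.

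Recall that $K$ is \emph{spherically complete} if every nested family of closed disks in $K$ has a common point.

\begin{thm}\label{main}
Let $p$ be any prime, and let $K$ be an algebraically closed, spherically complete extension of $\QQ_p$.
\begin{enumerate}
\item[(a)] For infinitely many $d$, the set $\cM_d(K)$ contains a nonempty open subset of $\cP_d(K)$ in which every polynomial has a critical point in its Julia set.
\item[(b)] For all sufficiently large $d$, hyperbolic maps are dense neither in the space of polynomials of degree $d$ over $K$ nor in the space of rational maps of degree $d$ over $K$.
\end{enumerate}
The degrees in question can be chosen to depend only on $p$.
\end{thm}

The theorem applies to the spherical completion of $\CC_p$, which has the same value group and residue field as $\CC_p$. Over $\CC_p$ itself, we find that the distance from the critical points to the Julia set does not control the distance to the boundary of the Mandelbrot set.

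\begin{thm}\label{cp}
For infinitely many $d$, there is an $r>0$ with the following property. For every $\varepsilon>0$, the set $\cM_d(\CC_p)$ contains a ball of radius $r$ in which every polynomial has a critical point within $\varepsilon$ of its Julia set.
\end{thm}

\begin{rem}
We do not decide whether hyperbolicity is dense over $\CC_p$. Our examples are wildly ramified, so they say nothing about tame polynomials. Their degrees are enormous, and we have not tried to reduce them.
\end{rem}

The idea is to build a point of the Julia set that moves with the parameters exactly as a critical orbit does. A wildly ramified map can send a small disk onto a large one while having small derivative everywhere on it. This phenomenon lies behind the wandering domains of Benedetto \cite{Ben2}. It gives us infinitely many inverse branches with the same contraction ratio. We show that the derivatives of these branches with respect to the parameters approximate every closed $1$-form. Steering derivatives by the choice of an itinerary is the idea of Berger's parablenders \cite{Ber} in smooth dynamics. A parablender controls a jet of finite order, whereas we need an exact identity on an open set. We obtain it by working in a ring that is closed under differentiation.

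Section 2 fixes notation and lists the results we quote, and Section 3 contains three lemmas that involve no dynamics. In Section 4 we construct the family of maps. Section 5 produces inverse branches with prescribed derivatives. We prove Theorem~\ref{main} in Section 6 and Theorem~\ref{cp} in Section 7.

\section{Notation and Tools}

We write $\bar D(a,r)$ for a closed disk, $D=\bar D(0,1)$, and $\cO_K$ for the valuation ring of $K$. Disks are considered over all complete algebraically closed fields containing their centers. The Julia set of $f$ is the set where the iterates of $f$ are not equicontinuous, and it is completely invariant. By the Cauchy estimates, it contains every point $z$ that has bounded orbit and satisfies $\sup_n|(f^n)'(z)|=\infty$.

We treat polynomials and rational maps together. Let $\cX$ be either $\Poly_d$ or $\Rat_d$, and let $N$ be $d-1$ or $2d-2$ accordingly. Thus $N$ is the dimension of $\cX$ modulo conjugation.

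For a $p$-adically complete ring $R$, let $R\langle w\rangle$ be the ring of power series whose coefficients tend to $0$. Put
\[
\cA=\ZZ_p\langle x_1,\dots,x_N\rangle,
\]
and let $\bar\cA\supset\bar\ZZ_p$ be its integral closure in an algebraic closure of its fraction field. By a \emph{finite $\cA$-algebra} we always mean one contained in $\bar\cA$. Such a ring is $p$-adically complete. The derivations $\partial/\partial x_i$ extend uniquely to the algebraic closure, and we write $\dd F=\sum_i(\partial F/\partial x_i)\,\dd x_i$. They map a finite $\cA$-algebra into a finitely generated $\cA$-module, so they are continuous on it and the chain rule holds for power series.

A \emph{specialization} is a ring homomorphism $\chi:R\to\cO_K$, where $\cA\subseteq R\subseteq\bar\cA[1/p]$. It is automatically $p$-adically continuous. If $R\supseteq\bar\cA$, we regard $K$ as an extension of $\bar\QQ_p$ by means of $\chi$.

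We use the following standard facts.
\begin{itemize}
\item Polynomials over $\QQ_p$ are dense among the analytic functions, defined over $\QQ_p$, on a finite disjoint union of closed disks with centers in $\QQ_p$ (Runge's theorem; see \cite{FvdP}). By adding a small correction, we can also prescribe finitely many values and derivatives at $\QQ_p$-points.
\item If $F$ is a complete non-Archimedean field of characteristic zero, then the Galois-invariant elements of its completed algebraic closure lie in $F$ (the Ax--Sen--Tate theorem \cite{Ax}).
\item The Berkovich spectrum of an affinoid algebra is compact, and it is connected if the algebra is a domain \cite{Berk}.
\end{itemize}

We also need a theorem of Gorbovickis. It is algebraic, so it transfers from $\CC$ to $\CC_p$.

\begin{prop}[\cite{Gor1,Gor2}]\label{gorb}
Let $d\ge3$. There is a nonempty, conjugation-invariant, Zariski open set $\cX^\circ\subseteq\cX$ such that, for $f\in\cX^\circ$, any $N$ cycles of $f$ with exact periods $3,4,\dots,N+2$ are simple and their multipliers have linearly independent differentials at $f$.
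\end{prop}

\section{Preliminary Lemmas}

The first lemma is a form of the Poincar\'e lemma for divided powers (compare \cite{BO}).

\begin{lem}\label{poincare}
Let $R$ be a ring with commuting derivations $\partial_1,\dots,\partial_N$ that are locally nilpotent on $R/pR$, and write $\dd F=(\partial_iF)_i$. Suppose that a subset $\cU\subseteq R$ contains elements $\xi_1,\dots,\xi_N$ with $\partial_i\xi_j=\delta_{ij}$. Suppose also that for each $u\in\cU$ there is a $u^+\in\cU$ with
\[
\dd u^+\equiv u^{p-1}\dd u\pmod p.
\]
Let $I$ be an ideal that contains $p^2$ and is stable under the $\partial_i$. Then every $(F_i)\in(R/I)^N$ with $\partial_iF_j=\partial_jF_i$ is of the form $\dd F$.
\end{lem}

\begin{proof}
First suppose $p\in I$, and work in $R/I$. Fix $i$, and put $v_0=\xi_i$ and $v_{l+1}=v_l^+$. Then $\partial_jv_l=0$ for $j\ne i$, while $\partial_iv_0=1$ and $\partial_iv_{l+1}=v_l^{p-1}\partial_iv_l$. The last two formulas define a derivation $\partial$ of $\ZZ[V_0,V_1,\dots]$, which has degree $-1$ if $\deg V_l=p^l$. So $\partial^{p^l}V_l$ is an integer. The substitution $V_0=Z$, $V_{l+1}=V_l^p/p$ turns $\partial$ into $d/dZ$. It shows that this integer is $(p^l)!/p^{(p^l-1)/(p-1)}$, which is prime to $p$.

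Thus, for arbitrarily large $n$, there is a $v$ with $\partial_i^nv=1$ and $\partial_jv=0$ for $j\ne i$. Given $F$, choose such an $n$ with $\partial_i^nF=0$, and set
\[
G=\sum_{l=0}^{n-1}(-1)^l(\partial_i^lF)(\partial_i^{n-1-l}v).
\]
Then $\partial_iG=F$, and $G$ is killed by each $\partial_j$ with $j\ne i$ that kills $F$. If $F_1=\dots=F_{i-1}=0$, then $\partial_jF_i=0$ for $j<i$. So we can remove $F_1,\dots,F_N$ one at a time by subtracting exact forms.

In general, by the case just proved, we may assume that the form is $p\beta$. Then $\beta$ is closed modulo the ideal $(I:p)$, which contains $p$ and is stable under the $\partial_i$. We apply the first case again.
\end{proof}

\begin{lem}\label{disks}
Let $L$ be a complete algebraically closed non-Archimedean field and let $\rho>0$. For $1\le j\le N$, let $\mathcal D_j$ be an infinite family of pairwise disjoint closed disks in $D$, with centers in $L$ and radii at least $\rho$. If $a\in L\langle w_1,\dots,w_N\rangle$ is nonzero, then there are $\Delta_j\in\mathcal D_j$ such that $a$ has no zero on $\Delta_1\times\dots\times\Delta_N$ over any extension of $L$.
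\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. The Berkovich points of the disks in $\mathcal D_1$ have an accumulation point $\zeta$. Since $|w_1-\alpha|_\zeta\ge\rho$ for all $\alpha\in L$, the seminorm $\zeta$ is a norm. So $a(\zeta,w_2,\dots,w_N)$ is a nonzero series over a complete algebraically closed extension of $L$. By induction, it has no zero on some $\Delta_2\times\dots\times\Delta_N$, with center $b$ and polyradius $r$.

Write $a=\sum_\alpha a_\alpha(w_1)(w'-b)^\alpha$, where $w'=(w_2,\dots,w_N)$. Then
\[
\sup_{\alpha\ne0}|a_\alpha|_\zeta\, r^\alpha<|a_0|_\zeta .
\]
This is an open condition on $\zeta$, because $a_\alpha\to0$. It therefore holds at the Berkovich points of infinitely many disks in $\mathcal D_1$. Let $\Delta_1$ be one of these that contains no zero of $a_0$.
\end{proof}

The last lemma is a special case of Kaplansky's theory \cite{Kap}.

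\begin{lem}\label{embed}
Let $E$ be a finitely generated extension of $\QQ$ with an absolute value extending the $p$-adic one. Suppose that $|E^\times|\subseteq p^{\QQ}$ and that the residue field is algebraic over $\FF_p$. Then the completed algebraic closure of $E$ embeds isometrically in every algebraically closed, spherically complete extension $K$ of $\QQ_p$.
\end{lem}

\begin{proof}
Suppose that an algebraically closed subfield $E'\subseteq\bar E$ has been embedded, and let $x\in\bar E\setminus E'$. The two fields have the same value group and residue field. So for each $a\in E'$ there is an $a'\in E'$ with $|x-a'|<|x-a|$. The disks $\bar D(a,|x-a|)$ are nested, and any common point $x'\in K$ satisfies $|x'-a|=|a'-a|=|x-a|$. Hence $x\mapsto x'$ extends the embedding to $E'(x)$, and it extends further to the algebraic closure. We begin with $\bar\QQ$, repeat this step finitely often, and pass to the completion.
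\end{proof}

\section{A Family of Maps with a Wild Branch}

Let $q=p^{203}$. Consider the five disjoint disks
\begin{gather*}
D_0=\bar D(0,|p|^2),\qquad D_1=\bar D(p,|p|^2),\qquad W=\bar D(1,|p|),\\
D_2=\bar D(p^{-1},1),\qquad D_3=\bar D(p^{-2},1).
\end{gather*}
Let $\psi\in\ZZ_p\langle u\rangle$ be the compositional inverse of $w+p^{60}w^3$. We say that a rational map $f$ is \emph{adapted} if, for $|u|\le1$,
\begin{gather*}
f(p^2u)\equiv u,\qquad f(p+p^2u)\equiv\psi(u),\qquad f(1+pu)\equiv u^q+p^3u,\\
f(p^{-1}+u)\equiv u^2,\qquad f(p^{-2}+u)\equiv p^{-2}+pu,
\end{gather*}
where the congruences are modulo $q\cO_K\langle u\rangle$. This is an open condition.

An adapted map sends $D_0$ and $D_1$ bijectively onto $D$, and it sends $D_3$ into itself. It sends $W$ onto $D$ with degree $q$, although $|f'|=|p|^2$ throughout $W$. It has exactly one critical point in the five disks. This point is simple and lies in $D_2$, and we call it $c$. Put $\phi(u)=f(1+pu)$. Since $pq$ divides $\binom qi p^i$ for $i\ge1$, we have
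\begin{equation}\label{linear}
\phi(u+pH)-\phi(u)=p^4H\bigl(1+p^{200}\Psi(u,H)\bigr),
\end{equation}
where $\Psi$ has integral coefficients.

\begin{lem}\label{start}
For all large $d$ there is an adapted $f_*\in\QQ_p[z]$ of degree $d$ with $f_*(0)=f_*(c)=0$. For infinitely many $d$, it can be chosen so that all its other finite critical points map into $D_3$.
\end{lem}

\begin{proof}
Runge's theorem gives an adapted polynomial $F$ with $F(0)=F(p^{-1})=F'(p^{-1})=0$. Adding a small multiple of $z^{d-2}(z-p^{-1})^2$ proves the first claim.

For the second, take a nonconstant $Q\in\QQ_p[z]$ that has no zero in the five disks and vanishes at all critical points of $F$ except $p^{-1}$. Approximating $1/Q$, we obtain a multiple $H$ of $Q$ with $|H-1|\le|p^2q|$ on the disks, $H(0)=H(p^{-1})=1$, and $H'(p^{-1})=0$. Let
\[
f_*=p^{-2}+(F-p^{-2})H^{p^n}.
\]
This map is adapted, $f_*(0)=f_*(c)=0$, and
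\[
f_*'=H^{p^n-1}\bigl(F'H+p^n(F-p^{-2})H'\bigr).
\]
As $n\to\infty$, the roots of the second factor tend to those of $F'H$. So the critical points other than $c$ tend to zeros of $H$, and their images tend to $p^{-2}$.
\end{proof}

Let $f$ be an adapted map over $\QQ_p$, and let $\beta\in W$ be a fixed point. Choose $\gamma$ with $\gamma^{q-1}=p^q$, and put $\Delta=\bar D(\beta,|\gamma|)$. If $v=(z-\beta)/p$, then $f(z)-\beta-v^q$ has absolute value at most $\max\{|pv^2|,|p^3v|\}$ on $W$. Hence $f$ maps $\Delta$ to itself, with reduction $Z^q$ in the coordinate $Z=(z-\beta)/\gamma$, and
\begin{equation}\label{radii}
|f(z)-\beta|=|(z-\beta)/p|^q\qquad\text{for }z\in W\setminus\Delta.
\end{equation}
By Hensel's lemma, $\Delta$ contains cycles of every exact period.

A \emph{backward orbit} of $y_0\in D$ is a sequence $\mathbf y=(y_n)_{n\ge0}$ with $y_n\in W$ and $f(y_n)=y_{n-1}$ for $n\ge1$. For $\theta$ analytic on $W$, set
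\[
S_n(\theta,\mathbf y)=\sum_{l=1}^n(f^{l-1})'(y_{l-1})\,\theta(y_l),\qquad S(\theta,\mathbf y)=\lim_{n\to\infty}S_n(\theta,\mathbf y).
\]
Then $|S-S_n|\le\|\theta\|\,|p|^{2n}$. If $\mathbf y'=(y_1,y_2,\dots)$, we have
\begin{equation}\label{cocycle}
S(\theta,\mathbf y)=\theta(y_1)+f'(y_1)S(\theta,\mathbf y').
\end{equation}

\begin{prop}\label{rigid}
If $S(\theta,\mathbf y)=0$ for every backward orbit $\mathbf y$ of $0$, then there is an analytic function $X$ on $\Delta$ with $\theta=X\circ f-f'X$.
\end{prop}

\begin{proof}
Fix a backward orbit $(z_m)$ of $0$. By \eqref{cocycle}, $S$ takes the same value on all backward orbits of $z_m$. So the inequality
\begin{equation}\label{spread}
|S_n(\theta,\mathbf y)-S_n(\theta,\tilde{\mathbf y})|\le\|\theta\|\,|p|^{2n}
\end{equation}
holds for any two backward orbits of $y_0=z_m$. Consider the monic polynomial whose roots are these differences, taken over all pairs of backward orbits of length $n$. Its coefficients are analytic functions of $y_0\in D$, and \eqref{spread} is equivalent to upper bounds on their absolute values.

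Let $\cH$ be the completion of $\CC_p(Z)$ for the Gauss norm, and let $\eta=\beta+\gamma Z\in\cH$. By \eqref{radii}, $|z_m-\beta|$ decreases strictly to $|\gamma|$. Thus $|F(z_m)|\to|F(\eta)|$ for every $F$ analytic on $D$, and \eqref{spread} also holds for $y_0=\eta$. It follows that $S$ takes a single value $X$ on all backward orbits of $\eta$. This value is Galois-invariant, so $X\in\cH$ by the Ax--Sen--Tate theorem.

A preimage $\eta_1\in W$ of $\eta$ lies in $\Delta$, and its $Z$-coordinate has transcendental reduction. So an isometry over $\CC_p$ carries $\eta$ and its backward orbits to $\eta_1$ and its backward orbits. Now \eqref{cocycle} gives $X\circ f=\theta+f'X$ in $\cH$.

It remains to show that $X$ lies in $\cO=\CC_p\langle Z\rangle$. The elements $1,Z,\dots,Z^{q-1}$ form an orthonormal basis both of $\cH$ over $f^*\cH$ and of $\cO$ over $f^*\cO$. Taking first coordinates, we get
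\[
\dist(X,\cO)\le\dist(X\circ f,\cO)=\dist(f'X,\cO)\le|p|^2\dist(X,\cO).
\]
Since $\cO$ is closed, $X\in\cO$.
\end{proof}

\begin{lem}\label{family}
Every neighborhood of $f_*$ in $\cX$ contains a family $f_t$, analytic over $\QQ_p$ on the closed unit polydisk in $t=(t_1,\dots,t_N)$, with the following properties.
\begin{enumerate}
\item[(i)] Each $f_t$ is adapted and fixes $0$.
\item[(ii)] The family is everywhere transverse to the conjugacy classes. If $\cX=\Poly_d$, its leading coefficient is constant.
\item[(iii)] There are integers $m,a\ge0$ with $f_t^m(c_t)=p^at_1$.
\item[(iv)] Let $\theta_i=\partial f_t/\partial t_i$. At $t=0$, there are backward orbits $\mathbf z_1,\dots,\mathbf z_N$ of $0$ such that the matrix $(S(\theta_i,\mathbf z_j))$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
The maps in $\cX$ that fix $0$ form an open subset of an affine space. Choose a line through $f_*$ in this space, defined over $\QQ_p$, that meets $\cX^\circ$ and on which $f(c)$ has a simple zero at $f_*$. Let $y_n(f)$ be the point that stays in $D_0$ for $n$ steps, then lies in $D_1$, and then maps to $0$. It is analytic on a disk about $f_*$ in the line that does not depend on $n$, and $|y_n|=|p|^{2n+1}$. For large $n$, the equation $f(c)=y_n(f)$ has a simple $\QQ_p$-rational root. These roots tend to $f_*$ and differ from it, so all but finitely many lie in $\cX^\circ$. Let $f_0$ be one of them, and let $m=n+2$.

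Take a slice through $f_0$ of dimension $N$, consisting of maps that fix $0$ and transverse to the conjugacy class. This is possible because $0$ is a simple fixed point, and for polynomials we can simply fix the leading coefficient. The condition $f^m(c)=0$ is invariant under conjugations fixing $0$, so $f^m(c)$ has nonzero differential on the slice. Taking it as the first coordinate and rescaling, we obtain (i)--(iii).

If (iv) failed, some nontrivial linear combination $\theta$ of the $\theta_i$ would satisfy the hypothesis of Proposition~\ref{rigid}. On $\Delta$, the map $f_0+\varepsilon\theta$ would then be conjugate to $f_0$ by $z+\varepsilon X(z)$, modulo $\varepsilon^2$. So $\theta$ would kill the differential of the multiplier of every cycle in $\Delta$. This contradicts (ii) and Proposition~\ref{gorb}.
\end{proof}

The inverses $e$ and $k$ of $f_t|_{D_0}$ and $f_t|_{D_1}$ satisfy $e(0)=0$ and
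\begin{equation}\label{ek}
e(w)\equiv p^2w,\qquad k(w)\equiv p+p^2(w+p^{60}w^3)\pmod{p^2q\,\ZZ_p\langle w,t\rangle}.
\end{equation}
We now pass to a smaller parameter space. For a large integer $\ell$, put $t_j=p^{2\ell}x_j$ for $j\ge2$, and define $t_1\in\cA$ by $p^at_1=e^\ell(1+px_1)$. Here $e^\ell$ is the $\ell$th iterate. By successive approximation, this equation has a unique solution, and it lies in $p^{2\ell-a}(1+px_1+q\cA)$. Hence the Jacobian matrix $\partial t/\partial x$ is invertible over $\cA[1/p]$.

From now on $f$ denotes the family in the variables $x$. Thus $\phi\in u^q+p^3u+q\cA\langle u\rangle$, and
\begin{equation}\label{marked}
f^{m+\ell}(c)=1+px_1.
\end{equation}
By Weierstrass preparation, for each $z\in\bar\cA$ the equation $\phi(u)=z$ has a finite, nonempty set of roots in $\bar\cA$.

\begin{lem}\label{seeds}
For suitable $\ell$ and $b$, there are $u_{j,n}\in\bar\cA$, where $1\le j\le N$ and $1\le n\le b$, with the following properties. The points $z_{j,0}=0$ and $z_{j,n}=1+pu_{j,n}$ satisfy $f(z_{j,n})=z_{j,n-1}$. If $\cR_0=\cA[u_{j,n}]$ is the ring generated by all of them and $\xi_j=u_{j,b}$, then
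\[
\dd x_i\in p^2\sum_j\cR_0\,\dd\xi_j,\qquad \dd\xi_j\in\sum_i\cR_0[1/p]\,\dd x_i.
\]
\end{lem}

\begin{proof}
Given $N$ backward orbits $(z_{j,n})_n$ of $0$ in $\bar\cA$, let $\cA_n$ be the $\cA$-algebra generated by the $u_{j,l}$ with $l\le n$. Let $M_n$ be the matrix of the sums $S_n(\theta_i,\cdot)$ along these orbits. Its entries lie in $\cA_n$, and $M_{n'}\equiv M_n$ modulo $p^{2n}\cA_{n'}$ for $n'\ge n$. Differentiating $f^n(z_{j,n})=0$ gives
\begin{equation}\label{seedeq}
(f^n)'(z_{j,n})\,\dd z_{j,n}=-\sum_i(M_n)_{ji}\,\dd t_i ,
\end{equation}
and $(f^n)'(z_{j,n})$ is $p^{2n}$ times a unit of $\cA_n$.

Choose $s\ge1$ so that the determinant in Lemma~\ref{family}(iv) has absolute value greater than $|p|^s$. The first $s$ points of each $\mathbf z_j$ continue as convergent power series in $t$ over a finite extension $L$ of $\QQ_p$. If $\ell$ is large, this defines $u_{j,n}\in\cO_L\langle x\rangle$ for $n\le s$, and $\rho=p^s/\det M_s$ lies in $\cO_L\langle x\rangle$. Fix such an $\ell$. Then $\det M_s$ is invertible in an integral extension of $\cA_s[1/p]$, and hence in that ring itself. So $\rho$ lies in $\cA_s[1/p]$ and is integral over $\cA$. Consequently all its powers lie in $p^{-s'}\cA_s$ for some $s'$.

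Continue the orbits arbitrarily. For $b\ge s$ we have $\det M_b=(1+p\rho r)\det M_s$ with $r\in\cA_b$. The geometric series shows that $1/\det M_b\in p^{-s-s'}\cA_b$. Since $s+s'$ does not depend on $b$, the lemma follows from \eqref{seedeq} when $b$ is large.
\end{proof}

\section{Inverse Branches with Prescribed Derivatives}

By Lemma~\ref{seeds}, the $\dd\xi_j$ form a basis for the differentials. Let $\partial_1,\dots,\partial_N$ be the dual derivations. They commute, since their commutators are combinations of the $\partial/\partial x_i$ that kill every $\xi_j$. For a ring $R\supseteq\cR_0$, put $\Omega(R)=\bigoplus_jR\,\dd\xi_j$. If $R$ is a finite $\cA$-algebra and $U\in R$, the form of $\phi$ gives
\begin{equation}\label{dphi}
\dd(\phi(U))\in p^3(1+p^{200}R)\,\dd U+q\,\Omega(R).
\end{equation}

A \emph{branch} over a finite $\cA$-algebra $R$ is a series
\[
g(w)=g(0)+p^2w\,\mu_g(w),\qquad g(0)\in R,\quad \mu_g\in1+p^{60}R\langle w\rangle.
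\]
We call $\mu_g$ its \emph{slope} and $\vel(g)=p^{-1}\dd(g(0))$ its \emph{velocity}. For example, $e$ and $k$ are branches. The wild disk $W$ lets us compose two branches without increasing the contraction.

\begin{lem}\label{product}
Let $g_1,g_2$ be branches over $R$, and let $u\in\bar\cA$ satisfy $\phi(u)=g_1(g_2(0))$. There is a branch $g$ over $R[u]$ with $g(0)=1+pu$ and $f\circ g=g_1\circ g_2$. Its slope satisfies
\begin{equation}\label{slope}
\mu_g(w)\equiv\frac{g_1(g_2(w))-g_1(g_2(0))}{p^4w}\pmod{p^{200}}.
\end{equation}
\end{lem}

\begin{proof}
The right side $\mu$ of \eqref{slope} lies in $1+p^{60}R\langle w\rangle$. Write $g=1+pu+p^2H$. By \eqref{linear}, we must solve $H(1+p^{200}\Psi(u,H))=w\mu$. Successive approximation gives a solution in $w\mu\cdot(1+p^{200}R[u]\langle w\rangle)$.
\end{proof}

We write $g=g_1*g_2$, and call $g$ a \emph{product} with \emph{root} $u$. Note that $\vel(g)=\dd u$. When no root is specified, any choice will do.

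Let $\cB_0$ consist of $e$, $k$, and the branches $s_{j,n}=s_{j,n-1}*e$ with roots $u_{j,n}$, where $s_{j,0}=e$. Given a finite set $\cB_\nu$ of branches over $\cR_\nu$, form $\cB_{\nu+1}$ by adding all products $g_1*g_2$, with all choices of root, for which
\[
g_1,g_2\in\cB_\nu\qquad\text{and}\qquad\vel(g_1)\in p^2\Omega(\cR_\nu).
\]
Form $\cR_{\nu+1}$ by adjoining these roots to $\cR_\nu$. Let $\cB=\bigcup\cB_\nu$, $\cR=\bigcup\cR_\nu$, and $\Omega=\Omega(\cR)$. Let $\cU$ be the set of roots of products in $\cB$, so that $\cR=\cA[\cU]$.

We call $g\in\cB$ \emph{slow} if $\vel(g)\in p^2\Omega$. The branches $e$ and $k$ are slow, since $\vel(e)=0$ and $\vel(k)\in q\Omega$. If $g_1,g_2\in\cB$ and $g_1$ is slow, then $g_1*g_2\in\cB$.

\begin{lem}\label{stable}
The $\partial_i$ preserve $\cR$ and are locally nilpotent on $\cR/p\cR$. Every product in $\cB$ has a slow left factor.
\end{lem}

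\begin{proof}
By \eqref{dphi} and descending induction, $\dd u_{j,n}\in p^2\Omega(\cR_0)$ for $n<b$. This proves the second claim for $\cB_0$, and for the other products it holds by construction. Together with Lemma~\ref{seeds}, it also proves the first claim for $\cR_0$.

Suppose the first claim holds for $\cR_\nu$. Then all branches in $\cB_\nu$ have velocity in $\Omega(\cR_\nu)$. A new root $u$ satisfies $\phi(u)\in g_1(0)+p^2g_2(0)+p^{62}\cR_\nu$, so $\dd(\phi(u))\in p^3\Omega(\cR_\nu)$. By \eqref{dphi}, $\dd u\in\Omega(\cR_\nu)+p\,\Omega(\cR_{\nu+1})$. Since the elements killed by a power of a derivation form a ring, the claim holds for $\cR_{\nu+1}$.
\end{proof}

For the rest of this section, all branches belong to $\cB$, and congruences are in $\cR$, $\cR\langle w\rangle=\bigcup\cR_\nu\langle w\rangle$, or $\Omega$. By Lemma~\ref{stable}, a congruence in $\cR$ can be differentiated. For $z\in\cR$, equation \eqref{dphi} gives
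\begin{equation}\label{rule1}
\dd\bigl((g_1*g_2)(z)\bigr)\equiv p^{-2}\,\dd\bigl(g_1(g_2(z))\bigr)\pmod{p^{200}}.
\end{equation}
If $\mu_{g_1}\equiv1\pmod{p^n}$ with $n\le200$, this becomes
\begin{equation}\label{rule2}
\dd\bigl((g_1*g_2)(z)\bigr)\equiv p^{-1}\vel(g_1)+\dd(g_2(z))\pmod{p^n}.
\end{equation}
We can always take $n=60$, so
\begin{equation}\label{rule3}
\vel(g_1*g_2)\equiv p^{-2}\vel(g_1)+\vel(g_2)\pmod{p^{59}}.
\end{equation}

To \emph{amplify} a slow branch $g$ is to replace it by $g*e$. Suppose $\vel(g)\in p^{2j}\Omega$ with $j\le30$. By \eqref{rule1} and $e(0)=0$, we can amplify $g$ a total of $j$ times, and the result has velocity $p^{-2j}\vel(g)$ modulo $p^{100}$.

For $1\le n\le59$, define
\[
\Xi(n)=\{\alpha\in\Omega:\alpha\equiv\vel(g)\ (\mathrm{mod}\ p^n)\text{ for some }g\in\cB\}.
\]
The velocities of $e$, $k$ and $e*e$ all vanish modulo $p^{59}$. So $\Xi(n)$ is also the set of forms congruent modulo $p^n$ to some $\dd u$ with $u\in\cU$.

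\begin{lem}\label{group}
The set $\Xi(n)$ is a $\ZZ_p$-module. If $\alpha\in\Omega$, $2j<n$, and $p^{2j}\alpha\in\Xi(n)$, then $\alpha\in\Xi(n-2j)$.
\end{lem}

\begin{proof}
Every branch has the form $g=g_1*(g_2*\cdots*(g_r*g_0))$, with $r\ge0$, $g_0\in\{e,k\}$, and $g_1,\dots,g_r$ slow. Replace $g_0$ by another branch $h$. By \eqref{rule3}, the result has velocity $\vel(g)+\vel(h)$ modulo $p^{59}$. So $\Xi(n)$ is closed under addition, and it is a $\ZZ_p$-module because it contains $p^n\Omega$. The second claim follows by amplifying $j$ times.
\end{proof}

We want to isolate the cubic term in \eqref{ek}. It is no larger than the error in \eqref{rule3}, so we first need branches that are more nearly affine.

\begin{lem}\label{clean}
For each $\alpha\in\Xi(59)$ there is a slow branch $h$ with
\[
\vel(h)\equiv p^2\alpha\pmod{p^{39}},\qquad\mu_h\equiv1\pmod{p^{80}}.
\]
\end{lem}

\begin{proof}
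Take $g$ with $\vel(g)\equiv p^{22}\alpha\pmod{p^{59}}$, and amplify it ten times to get $h_1$. Then $\vel(h_1)\equiv p^2\alpha\pmod{p^{39}}$. By \eqref{slope},
\[
\mu_{h_1}(w)\equiv\mu_g(e^{10}(w))\equiv\mu_g(0)\pmod{p^{80}}.
\]
Let $h_2=h_1*(h_1*\cdots*(h_1*e))$, with $p^{22}$ copies of $h_1$. By \eqref{rule3} and \eqref{slope},
\[
\vel(h_2)\equiv p^{20}\vel(h_1)\ (\mathrm{mod}\ p^{59}),\qquad \mu_{h_2}\equiv\mu_g(0)^{p^{22}}\equiv1\ (\mathrm{mod}\ p^{80}).
\]
We obtain $h$ by amplifying $h_2$ ten times.
\end{proof}

\begin{lem}\label{triple}
If $u_1,u_2,u_3\in\cU\cup\{1\}$, then $\dd(u_1u_2u_3)\in\Xi(7)$.
\end{lem}

\begin{proof}
Let $g_1,g_2,g_3$ be branches, and put $y_i=g_i(0)$, $\zeta=g_2(y_3)$, and $z=g_1(\zeta)$. Then
\begin{equation}\label{zsum}
z\equiv y_1+p^2y_2+p^4y_3\pmod{p^{60}},
\end{equation}
so $p^{-1}\dd z\in\Xi(59)$. Apply Lemma~\ref{clean} with $\alpha=-p^{-1}\dd z$, and set
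\[
A=h*(k*g_1),\qquad \tilde A=h*g_1.
\]
By \eqref{rule3}, both have velocity $-p^2\vel(g_2)-p^4\vel(g_3)$ modulo $p^{37}$, so they are slow. Next, $A*g_2$ and $\tilde A*g_2$ have velocity $-p^2\vel(g_3)$ modulo $p^{35}$, so they are slow as well. Finally, the branches
\[
C=(A*g_2)*g_3,\qquad\tilde C=(\tilde A*g_2)*g_3
\]
have velocity in $p^{33}\Omega$.

We can compute the difference of these two velocities much more accurately. By \eqref{rule2} with $n=80$, followed by \eqref{rule1} and \eqref{ek},
\[
\dd(A(\zeta))-\dd(\tilde A(\zeta))\equiv\dd\bigl((k*g_1)(\zeta)\bigr)-\dd z\equiv p^{60}\dd(z^3)\pmod{p^{80}}.
\]
Two applications of \eqref{rule1} show that $p^5\vel(C)\equiv\dd(A(\zeta))\pmod{p^{200}}$, and likewise for $\tilde C$. Hence
\[
\vel(C)-\vel(\tilde C)\equiv p^{55}\dd(z^3)\pmod{p^{75}}.
\]
Amplify each of $C$ and $\tilde C$ sixteen times, and then subtract using Lemma~\ref{group}. This gives $p^{23}\dd(z^3)\in\Xi(43)$.

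Replacing $g_i$ by $e$ replaces $y_i$ by $0$. By \eqref{zsum}, the alternating sum of $z^3$ over the eight possible replacements is $6p^6y_1y_2y_3$ modulo $p^{60}$. Since $6$ divides $p$ in $\ZZ_p$, we get $p^{30}\dd(y_1y_2y_3)\in\Xi(43)$.

Modulo $q$, we have $p^2\equiv pk(0)$, and $p^2u\equiv pg(0)-k(0)$ if $u$ is the root of $g$. By multilinearity, $p^{36}\dd(u_1u_2u_3)\in\Xi(43)$. Now apply Lemma~\ref{group}.
\end{proof}

The loss of precision in Lemma~\ref{triple} does not grow for longer products.

\begin{prop}\label{control}
For every $F\in\ZZ[\cU]$ there is a $u\in\cU$ with $\dd u\equiv\dd F\pmod{p^3}$. Moreover, $\cR$ and $\cU$ satisfy the hypotheses of Lemma~\ref{poincare}.
\end{prop}

\begin{proof}
Work modulo $p^3$, and let $\bar\Xi$ be the image of $\Xi(3)$. Consider the ring
\[
\Lambda=\{\lambda\in\cR/p^3\cR:\dd\lambda=0,\ \lambda\bar\Xi\subseteq\bar\Xi\},
\]
and let $V$ be the $\Lambda$-module spanned by $1$ and $\cU$. Then $\dd V\subseteq\bar\Xi$.

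Given $u_1,u_2\in\cU$, Lemma~\ref{triple} provides $u\in\cU$ such that $\lambda=u_1u_2-u$ has $\dd\lambda=0$. For any $u_3\in\cU$, the same lemma gives
\[
\lambda\,\dd u_3=\dd(u_1u_2u_3)-\dd(uu_3)\in\bar\Xi.
\]
So $\lambda\in\Lambda$ and $u_1u_2\in V$. Thus $V$ is a ring, which proves the first claim.

For $u\in\cU$, we now know that $p^2u^{p-1}\dd u=p\,\dd(u^p)$ lies in $\Xi(3)$. By Lemma~\ref{group}, $u^{p-1}\dd u\in\Xi(1)$. This provides $u^+$. The $\xi_j$ belong to $\cU$, and local nilpotence was proved in Lemma~\ref{stable}.
\end{proof}

\section{A Critical Point That Stays in the Julia Set}

By \eqref{marked}, our goal is to make $1+px_1$ equal to an infinite composition of branches. The errors we have to cancel involve $x_1,\dots,x_N$, while Proposition~\ref{control} covers only polynomials in $\cU$. We therefore make all the points $1+px_j$ follow prescribed itineraries, so that the parameters themselves are approximated by elements of $\cU$.

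For $1\le j\le N$ and $n\ge1$, we will choose products $g_{j,n}\in\cB$, with roots $v_{j,n}\in\cU$. Put $G_{j,n}=g_{j,1}\circ\dots\circ g_{j,n}$, and define $w_{j,n}\in\cR[1/p]$ by
\begin{equation}\label{wdef}
1+px_j=G_{j,n}(1)+p^{2n+1}w_{j,n}.
\end{equation}
Thus $w_{j,0}=x_j$. The difference quotients of $G_{j,n}$ lie in $p^{2n}(1+p^{60}\cR)$, so
\begin{equation}\label{wstep}
w_{j,n}\in v_{j,n+1}+p+p^2w_{j,n+1}+p^{60}\cR .
\end{equation}
Let $\cS_n=\cR[w_{1,n},\dots,w_{N,n}]$. By \eqref{wstep}, $\cS_n\subseteq\cR+p^2\cS_{n+1}$. Let $\cS=\bigcup\cS_n$, and let $\cT$ be the ring generated by $\cS$ and $\bar\cA$.

\begin{lem}\label{onto}
For $n\ge1$, the substitution $T_j\mapsto p^{2n}w_{j,n}$ embeds $\ZZ_p\langle T_1,\dots,T_N\rangle$ in $\bar\cA$, and $\bar\cA$ is integral over the image. Consequently, for any $\omega\in\bar\ZZ_p^N$ there is a specialization $\bar\cA[w_{1,n},\dots,w_{N,n}]\to\bar\ZZ_p$ with $w_{j,n}\mapsto\omega_j$.
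\end{lem}

\begin{proof}
For large $\nu$, the element $p^{2n}w_{j,n}$ lies in $\cR_\nu$ and is congruent to $x_j-v_{j,1}$ modulo $p$. Every root $u$ satisfies $u^q\equiv0$ or $1\pmod p$. So $\cR_\nu/p\cR_\nu$ is finite over $\FF_p[T]$, and by completeness $\cR_\nu$ is finite over $\ZZ_p\langle T\rangle$. Both rings are domains of dimension $N+1$, so the map is injective. By lying over, the evaluation $T\mapsto p^{2n}\omega$ extends to $\bar\cA$.
\end{proof}

\begin{prop}\label{itinerary}
The $g_{j,n}$ can be chosen with the following two properties.
\begin{enumerate}
\item[(a)] The derivations $\partial_i$ preserve every $\cS_n$.
\item[(b)] For every specialization $\chi$ of $\cT$, the field $\QQ(\chi(x_1),\dots,\chi(x_N))$ satisfies the hypotheses of Lemma~\ref{embed}.
\end{enumerate}
\end{prop}

\begin{proof}
We choose the branches inductively so that
\begin{equation}\label{match}
\dd v_{j,n+1}\equiv\dd w_{j,n}\pmod{p^2\Omega(\cS_n)}.
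\end{equation}
By \eqref{wstep}, this implies $\dd w_{j,n+1}\in\Omega(\cS_n)$, and (a) follows. Since $\dd x_j\in p^2\Omega$, we can start with $g_{j,1}=e*e$.

Let $n\ge1$. The ideal $I=\cR\cap p^2\cS_n$ is stable under the $\partial_i$, and $\cR/I$ is a subring of $\cS_n/p^2\cS_n$. This subring contains the image of $\cS_{n-1}$, and hence the coefficients of $\dd w_{j,n}$. That form is closed. By Lemma~\ref{poincare}, its image is $\dd F_j$ for some $F_j\in\cR/I$. Now $x_j\equiv v_{j,1}+p\pmod I$ by \eqref{wstep}, so $\ZZ[\cU]$ maps onto $\cR/I$. Proposition~\ref{control} therefore gives a product $h_j$ whose root satisfies \eqref{match}.

To obtain (b), we use the freedom that is left. Let
\[
h_{j,1}=k*h_j,\qquad h_{j,i+1}=e*h_{j,i}.
\]
By \eqref{rule3}, any $h_{j,i}$ can serve as $g_{j,n+1}$. Every specialization sends $h_{j,i}(0)$ into the set $Y_i$ of points whose itinerary begins with $i-1$ repetitions of $W,D_0$, followed by $W,D_1$. The sets $Y_i$ are pairwise disjoint.

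Suppose that $f$ and $\tilde f$ are adapted and that $z,\tilde z\in W$ satisfy $|z-\tilde z|\le|p|^2$. By \eqref{linear},
\begin{equation}\label{shadow}
|f(z)-\tilde f(\tilde z)|\le|p|^4 .
\end{equation}
If $f(z)\in D_0$, the next images are again within $|p|^2$ of each other. So $Y_i$ is the same for all adapted maps, and it is invariant under translations of size at most $|p|^2$. Computing it with $f_*$, we see that it is a finite disjoint union of closed disks of radius at least $|p|^2$, with centers in a finite extension $L$ of $\QQ_p$.

The affinoid algebra $L\langle x\rangle[h_{j,i}(0)]$ is a domain, so its spectrum is connected. Hence all specializations of $\bar\cA$ send $h_{j,i}(0)$ into the same one of these disks. Write it as $1+p\Delta_{j,i}$. The disks $\Delta_{j,1},\Delta_{j,2},\dots$ are disjoint and have radius at least $|p|$. If we choose $g_{j,n+1}=h_{j,i}$, then \eqref{wstep} shows that $\chi(w_{j,n})\in\Delta_{j,i}$ for every specialization $\chi$ of $\cT$, whatever the later choices are.

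List the nonzero elements of $\ZZ[x_1,\dots,x_N]$ as $P_1,P_2,\dots$. By Lemma~\ref{onto}, there is an equation
\[
P_n^r+a_1(w)P_n^{r-1}+\dots+a_r(w)=0,\qquad w=(w_{1,n},\dots,w_{N,n}),
\]
where the $a_l$ are convergent power series over $\ZZ_p$ and $a_r\ne0$. Apply Lemma~\ref{disks} to the product of the nonzero $a_l$, and choose the $g_{j,n+1}$ accordingly. Then each nonzero $a_l$ satisfies $|\chi(a_l)-\alpha_l|<|\alpha_l|$ for some $\alpha_l\in\CC_p$. The Newton polygon of the equation shows that $|\chi(P_n)|=|\gamma|$ for some $\gamma\in\bar\QQ_p^\times$. It also shows that the residue of $\chi(P_n)/\gamma$ is a root of a nonzero polynomial over $\bar\FF_p$. As this holds for every $n$, we have (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the branches as in Proposition~\ref{itinerary}. By Lemma~\ref{onto}, $p$ is not a unit of $\cT$. So $\cT$ lies in a valuation ring $V$ in which $p$ is not a unit. Localizing $V$ at $\sqrt{pV}$ and dividing by $\bigcap_np^nV$, we obtain a valuation ring of rank one and mixed characteristic. This gives a specialization $\chi$ of $\cT$. Its image lies in the completed algebraic closure of $\QQ(\chi(x_1),\dots,\chi(x_N))$. By Proposition~\ref{itinerary}(b) and Lemma~\ref{embed}, we may assume that $\chi$ takes values in $\cO_K$ for the given field $K$.

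For $\tau\in K^N$ with all $|\tau_i|\le|p|^2$, and for $F\in\cS$, define
\begin{equation}\label{taylor}
\chi_\tau(F)=\sum_{\alpha\in\ZZ_{\ge0}^N}\chi(\partial^\alpha F)\frac{\tau^\alpha}{\alpha!}.
\end{equation}
Proposition~\ref{itinerary}(a) gives $|\chi(\partial^\alpha F)|\le1$, and $|\tau^\alpha/\alpha!|\le|p|^{|\alpha|+1}$ for $\alpha\ne0$. So the series converges in $\cO_K$. By the Leibniz rule, $\chi_\tau$ is a specialization of $\cS$.

Let $x(\tau)=(\chi_\tau(x_j))_j$. The Jacobian matrix of this map at $\tau=0$ is $(\chi(\partial_ix_j))$, which is invertible by Lemma~\ref{seeds}. Hence the parameters $x(\tau)$ cover a nonempty open subset of $K^N$.

Fix $\tau$, and apply $\chi_\tau$ to all coefficients. We have $f\circ e=f\circ k=\mathrm{id}$ and $f\circ(g_1*g_2)=g_1\circ g_2$. By induction, every branch in $\cB$ becomes an inverse branch on $D$ of an iterate of $f$, with all intermediate images in $D$. The same is then true of $G_{1,n}$, which maps $D$ bijectively onto a closed disk of radius $|p|^{2n}$. This disk contains $1+px_1(\tau)$, by \eqref{wdef} and the bound $|\chi_\tau(w_{1,n})|\le1$.

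Since $n$ is arbitrary, the orbit of $1+px_1(\tau)$ stays in $D$. Moreover, for each $n$, some iterate of $f$ has derivative of absolute value $|p|^{-2n}$ at this point. So the point lies in the Julia set, and by \eqref{marked} so does $c$.

By Lemma~\ref{family}(ii), the conjugates of these maps cover a nonempty open subset of $\cX(K)$. This proves (b).

For (a), take $\cX=\Poly_d$, and take $f_*$ as in the second part of Lemma~\ref{start}. By continuity of roots, we can choose the family so close to $f_*$ that all critical points other than $c$ map into the invariant disk $D_3$. Then all critical orbits of our maps are bounded. These maps fix $0$ and have the same leading coefficient. So conjugation by a single scaling carries them onto a set that contains a nonempty open subset of $\cP_d(K)$.
\end{proof}

\section{The Mandelbrot Set over $\CC_p$}

Spherical completeness was used only to satisfy infinitely many conditions at once. Any finite number of them can be satisfied over $\CC_p$, on a ball whose radius does not shrink.

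\begin{proof}[Proof of Theorem~\ref{cp}]
We use the family from the proof of Theorem~\ref{main}(a). Let $\beta\in W$ be a fixed point of $f_*$. By \eqref{shadow}, every adapted map sends $\bar D(\beta,|p|^2)$ into itself.

Fix $n\ge1$. Lemma~\ref{onto} gives a specialization $\chi:\cS_n\to\bar\ZZ_p$ with $\chi(w_{1,n})=(\beta-1)/p$. Define $\chi_\tau$ on $\cS_n$ by \eqref{taylor}, with $\tau\in\CC_p^N$. The coefficients of the polynomial with parameter $x(\tau)$ are power series in $\tau$ that are bounded independently of $n$. By Lemmas~\ref{family}(ii) and~\ref{seeds}, the inverse of their Jacobian matrix at $0$ is also bounded independently of $n$. After the scaling that makes them monic, these polynomials therefore cover a ball in $\cP_d(\CC_p)$ whose radius $r$ does not depend on $n$.

We have $|\chi_\tau(w_{1,n})-\chi(w_{1,n})|\le|p|^2$. So \eqref{marked} and \eqref{wdef} give
\[
f^{m+\ell}(c)=G_{1,n}(z)\qquad\text{for some }z\in\bar D(\beta,|p|^3).
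\]
Thus $c$ has bounded orbit, and the ball lies in $\cM_d(\CC_p)$.

On the other hand, $f^{m+\ell}(c)$ is within $|p|^{2n}$ of $G_{1,n}(0)$. That point lies in the Julia set, since it is an iterated preimage of the repelling fixed point $0$. The degree and leading coefficient of $f^{m+\ell}$ are fixed. Hence the distance from $c$ to the nearest root of $f^{m+\ell}(z)=G_{1,n}(0)$ tends to $0$ as $n\to\infty$, uniformly on the ball.
\end{proof}

\end{document}
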